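\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\Alp}{\operatorname{Alp}}
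\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\rdz}{\operatorname{rdz}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\R}{\operatorname{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hGa}{\widehat{\Gamma}}
\newcommand{\tbH}{\widetilde{\mathbf{H}}}
\newcommand{\tH}{\widetilde{H}}
\let\ga=\gamma
\let\Ga=\Gamma
\let\la=\lambda
\let\La=\Lambda
\let\om=\omega
\let\vhi=\varphi
\let\ze=\zeta
\let\ti=\times

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
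\newtheorem{prop}[thm]{Proposition}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generic weights and inner automorphisms of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the theorem of Feng, Malle and Zhang that, for finite groups
of Lie type at most good primes, generic weights and Alperin weights correspond
under an equivariant bijection with block isomorphisms of character triples. We
give a simpler proof of the full statement. We show that the automorphisms of
each relevant block of type $\ty A$ form a cyclic group modulo inner
automorphisms of the block algebra. This makes the block isomorphisms automatic,
and no extension of a character or of a weight has to be computed.
\end{abstract}

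\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Alperin's weight conjecture \cite{Al87} predicts that a block of a finite group
has as many simple modules as conjugacy classes of weights. Its reductions by
Navarro--Tiep \cite{NT11} and Sp\"ath \cite{Sp13} ask for more in the case of
quasi-simple groups, namely for a bijection that respects automorphisms, blocks
and Clifford theory. Such requirements are expressed by block isomorphisms of
character triples \cite{NS14,Sp18}. For groups of Lie type they are hard to check
on normalizers of radical subgroups, and one prefers to work with normalizers of
Levi subgroups.

Let $\bG$ be a simple algebraic group of simply connected type with a Frobenius
endomorphism $F$ over $\FF_q$. Let $\ell$ be an odd good prime not dividing
$q|\Z(\bG)^F|$, with $\ell>3$ in type $^3\ty D_4$. Feng, Malle and Zhang defined
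\emph{generic weights} of $\bG^F$, which are certain characters of normalizers of
$e$-split Levi subgroups. Their main theorem \cite[Thm.~6.2]{FMZ} is an
equivariant bijection between the generic weights and the weights of each
$\ell$-block, with a block isomorphism of character triples for each matched
pair. Their correspondences have since been applied to symplectic groups by
B.~Zhang \cite{Zh26}. We reprove the theorem, with the same hypotheses and
conclusion, as Theorem~\ref{thm:main}. (A proof of the numerical blockwise weight
conjecture has been announced in \cite{OAI}; it plays no role here.)

The proof in \cite{FMZ}, the only one we know of, reduces to the components of
type $\ty A$ of a Levi subgroup. There it uses the stabilizer and extension
theorems of Cabanes--Sp\"ath \cite{CS17} for characters and of Feng--Li--Zhang
\cite{FLZ21} for weights of special linear and unitary groups, together with
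explicit equivariant labelings. To pass from general to special linear groups and
back to the Levi subgroup, it uses Feng's generalization of block isomorphisms
\cite{Fe25}. The other components are treated by a case analysis, partly by
computer.

We need none of these results, for two reasons. First, the blocks of type $\ty A$
that matter have a defect group with cyclic center, and automorphisms that are
trivial on this center turn out to be inner on the block algebra
(Proposition~\ref{prop:cyclic}). What remains is a cyclic group, over which
\emph{any} invariant character and \emph{any} invariant weight of the block give a
block isomorphism (Proposition~\ref{prop:criterion}). Secondly, we do not descend
to the derived subgroup of the Levi subgroup. We use a normal subgroup of
$\ell'$-index, which modulo a central $\ell$-subgroup is already a direct product
(Lemma~\ref{lem:flat}), so ordinary Clifford theory suffices. The components not
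of type $\ty A$ are handled by one uniform argument (Lemma~\ref{lem:dz}).

We keep from \cite{FMZ} the partition of the weights by $e$-tori and the
comparison of hook characters with weights on basic subgroups. As there, we rely
on the classical descriptions of blocks and weights of general linear and unitary
groups \cite{FS82,AF90,An94} and on results of Cabanes--Enguehard. The
automorphisms that are inner on a block form Dade's ramification group
\cite{Da73}, and Lemma~\ref{lem:dade} is a special case of its local description
by Dade and Murai \cite{Mu13}. Its use for inductive conditions is due to
Koshitani--Sp\"ath \cite{KS15,KS16}, whose treatment of nilpotent and cyclic
blocks is the closest precedent for our criterion. That field and graph
automorphisms act on odd local structure through a cyclic group is familiar from
\cite{BMO19}. Section~\ref{subsec:up} adapts the standard constructions of
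\cite{NS14,Sp18}, using bimodules in the spirit of \cite{MM21}; we include proofs.

\medskip
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:links} contains the
arguments on abstract finite groups. Section~\ref{sec:cusp} introduces the
characters and weights to be compared. Type $\ty A$ is treated in
Section~\ref{sec:A}, and the main theorem is stated and proved in
Section~\ref{sec:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
Blocks and weights refer to a fixed odd prime $\ell$; see \cite{Na98,Th95} for
basic block theory. Let $\cO$ be the localization of the ring of algebraic
integers at a maximal ideal containing $\ell$. We write $k$ for its residue field
and $\equiv$ for congruence modulo its maximal ideal. Reduction maps the group
$\UU$ of roots of unity onto $k^\ti$, with kernel the group $\UU_\ell$ of roots of
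unity of $\ell$-power order. Ordinary representations are taken over
$\overline{\mathbb Q}$; those of finite groups can be realized over $\cO$.

Stabilizers are denoted by subscripts, and conjugation by $x$ is denoted by
$\iota_x$. A block $b$ of a finite group $X$ is identified with its idempotent,
and $\la_b\colon\Z(\cO X)\to k$ is its central character. We write $\Lin(X)$ for
the group of linear characters and $\dz(X)$ for the set of irreducible characters
of defect zero. For $X\unlhd Y$ and $\chi\in\Irr(X)$, the set $\rdz(Y\mid\chi)$
consists of the $\eta\in\Irr(Y\mid\chi)$ with $\eta(1)_\ell=\chi(1)_\ell|Y:X|_\ell$.

\subsection{Weights}
A \emph{weight} of $X$ is a pair $(R,\vhi)$, with $R$ an $\ell$-subgroup and
$\vhi\in\dz(\N_X(R)/R)$. It belongs to the block $b=\bl(\vhi)^X$, where $\vhi$ is
viewed as a character of $\N_X(R)$; that is, $\la_b=\la_{\bl(\vhi)}\circ\Br_R$.
The set of $X$-classes of $b$-weights is $\Alp(b)$. We use two standard facts.
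\begin{enumerate}
\item[(W1)] Let $R\le X\unlhd Y$, $\vhi\in\Irr(\N_X(R))$ and
 $\vhi'\in\Irr(\N_Y(R)\mid\vhi)$. Then $(R,\vhi')$ is a weight of $Y$ if and only
 if $(R,\vhi)$ is a weight of $X$ and $\vhi'\in\rdz(\N_Y(R)\mid\vhi)$. In this
 case $\bl(\vhi')^Y$ covers $\bl(\vhi)^X$.
\item[(W2)] If $Z$ is a central $\ell$-subgroup of $X$, then $Z\le R$ for every
 weight $(R,\vhi)$, and the blocks and weights of $X$ correspond compatibly to
 those of $X/Z$. The weights of a direct product are the products of weights of
 the factors.
\end{enumerate}

\subsection{Block isomorphisms}
Let $(A,X,\chi)$ and $(A',M,\vhi)$ be character triples with $A=XA'$ and
$M=X\cap A'$, such that $\C_A(D)\le A'$ for a defect group $D$ of $\bl(\vhi)$.
Following \cite[Def.~4.2]{Sp18}, one writes $(A,X,\chi)\geqslant_b(A',M,\vhi)$ if
there are projective representations $\cP$, $\cP'$ associated with the two triples
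such that:
\begin{enumerate}[\rm(1)]
\item their factor sets agree on $A'$;
\item they take the same scalar value on each element of $\C_A(X)$; and
\item whenever $X\le J\le A$ and $\cQ$ is an irreducible projective representation
 of $J/X$ with the inverse factor set, the characters $\psi$ of $\cQ\otimes\cP|_J$
 and $\psi'$ of $\cQ\otimes\cP'|_{J\cap A'}$ satisfy $\bl(\psi')^J=\bl(\psi)$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inner automorphisms and block isomorphisms}\label{sec:links}

In this section $b$ is a block of a finite group $X$.

\subsection{Inner automorphisms of a block}
We compute in the group algebra of $X\rtimes\Aut(X)$. For $\ga\in\Aut(X)$ let
$\cC(\ga)$ be the set of elements $c=u\ga$, with $u\in\cO X$, that commute with
$X$. It is spanned by the sums of the $X$-orbits on $X\ga$. We have
$\cC(\ga)\cC(\ga')\subseteq\cC(\ga\ga')$ and $\cC(1)=\Z(\cO X)$.

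Call $\ga\in\Aut(X)_b$ \emph{$b$-inner} if it induces an inner automorphism of
$\cO Xb$, that is, if $ub$ is a unit of $\cO Xb$ for some $u\ga\in\cC(\ga)$. If
$\ga^n=1$, then $c^n=u\ga(u)\cdots\ga^{n-1}(u)$ is central. As $\Z(kXb)$ is local,
\begin{equation}\label{eq:unit}
 ub\text{ is a unit}\iff\la_b(c^n)\ne0\iff
 \text{the image of $cb$ over $k$ is not nilpotent}.
\end{equation}
The $b$-inner automorphisms form a normal subgroup of $\Aut(X)_b$, which contains
$\iota(X)$ and acts trivially on $\Irr(b)$.

\begin{lem}\label{lem:fix}
Let $\ga$ be $b$-inner and let $(R,\vhi)$ be a $b$-weight. Then some element of
$X\ga$ centralizes $R$, and $\ga$ fixes the class of $(R,\vhi)$.
\end{lem}

\begin{proof}
Choose $c\in\cC(\ga)$ satisfying \eqref{eq:unit}, and let $c_R$ be the part of $c$
supported on the centralizer of $R$. The Brauer homomorphism is multiplicative, so
$\la_{\bl(\vhi)}(c_R^n)=\la_b(c^n)\neq0$. Hence $c_R\ne0$, which is the first claim.
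We may thus assume that $\ga$ centralizes $R$. Then $c_R=u_R\ga$ with
$u_R\in\cO\N_X(R)$, and $c_R$ commutes with $\N_X(R)$. In a representation affording
$\vhi$, the element $u_R$ is invertible and intertwines the representation with
its twist by $\ga$.
\end{proof}

\begin{lem}\label{lem:dade}
Let $(D,f)$ be a maximal $b$-Brauer pair, $C=\C_X(D)$ and $I=\N_X(D,f)$. Suppose
that $I=CU$ for a subgroup $U\ge D$ that centralizes $C$. Then every automorphism
$\ga$ of $X$ that centralizes $U$ and fixes $f$ is $b$-inner.
\end{lem}

\begin{proof}
The block $f$ of $kC$ has the central defect group $\Z(D)$. So
$f=\Tr_{\Z(D)}^C(y)$ with $y\in kCf$, and $kCf$ is a full matrix algebra over the
local ring $k\Z(D)$. As $\ga$ is trivial on $\Z(D)$, the Skolem--Noether theorem
gives a unit $v$ of $kCf$ such that $v\ga$ commutes with $C$. It then commutes with
$I=CU$. Put $c=\Tr_D^X(yv\ga)$, which lifts to $\cC(\ga)$. We have
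\[\Br_D(c)=\Tr_D^{\N_X(D)}(yv\ga)=|I:DC|\,\Tr_I^{\N_X(D)}(v\ga).\]
Distinct conjugates of $f$ are orthogonal, so $f$ commutes with $\Br_D(cb)$ and
$\Br_D(cb)f=|I:DC|\,v\ga$. This is not nilpotent, since $\ell\nmid|I:DC|$. Now apply
\eqref{eq:unit}.
\end{proof}

\subsection{A criterion}
Fix $\chi\in\Irr(b)$ and a $b$-weight $w=(R,\vhi)$. Put $M=\N_X(R)$ and choose
representations $\cX$, $\cY$ affording $\chi$, $\vhi$. Let
$\iota(M)\le\Ga\le\Aut(X)_{\chi,w}$, and let $\Ga[b]$ be the subgroup of $b$-inner
elements of $\Ga$.

Let $\hGa$ be the group of triples $t=(\ga,P,P')$, where $\ga\in\Ga$ and $P,P'$ are
matrices with determinants in $\UU$ such that
\[P\cX(x)P^{-1}=\cX(\ga(x)),\qquad P'\cY(m)P'^{-1}=\cY(\ga(m))
 \qquad(x\in X,\ m\in M).\]
It is a central extension of $\Ga$ by $\UU\ti\UU$, hence locally finite, and it
contains the triples $t_m=(\iota_m,\cX(m),\cY(m))$ for $m\in M$. For
$c=u\ga\in\cC(\ga)$ let $u_M$ be the part of $u$ supported on $M$. By Schur's lemma
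\[\om_t(c):=\cX(u)P\qquad\text{and}\qquad\om'_t(c):=\cY(u_M)P'\]
are scalars, and they lie in $\cO$ by local finiteness.

\begin{defn}
The triple $t$ is \emph{balanced} if $\om_t(c)\equiv\om'_t(c)$ for all
$c\in\cC(\ga)$. A \emph{link} for $(\chi,w)$ over $\Ga$ is a subgroup $\La\le\hGa$
of balanced triples that contains all $t_m$ and maps onto $\Ga$ with kernel
$\{(1,\ze,\ze)\mid\ze\in\UU\}$.
\end{defn}

A link restricts to every subgroup of $\Ga$ containing $\iota(M)$. We show in
Proposition~\ref{prop:up} that links give block isomorphisms.

\begin{lem}\label{lem:balanced}
\begin{enumerate}[\rm(a)]
\item Every triple over an element of $\Ga\setminus\Ga[b]$ is balanced.
\item The balanced triples over $\Ga[b]$ form a normal subgroup $\La_0$ of $\hGa$.
 It contains all $t_m$ and maps onto $\Ga[b]$ with kernel
 $\{(1,\ze,\ze')\mid\ze\equiv\ze'\}$.
\end{enumerate}
\end{lem}

\begin{proof}
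Since $R\le\ker\vhi$, the non-trivial $R$-orbits in $M\ga$ contribute multiples of
$\ell$ to $\om'_t(c)$. So modulo the maximal ideal $\om'_t(c)$ depends only on
$\Br_R(c)$, and
\[\om_{ts}(cd)=\om_t(c)\om_s(d),\qquad\om'_{ts}(cd)\equiv\om'_t(c)\om'_s(d)\]
whenever these are defined. The identity triple is balanced, because
$\bl(\vhi)^X=b$. If $t^n=1$, it follows that $\om_t(c)^n$ and $\om'_t(c)^n$ both
reduce to $\la_b(c^n)$. For $\ga\notin\Ga[b]$ this is zero by \eqref{eq:unit},
which proves (a).

For $\ga\in\Ga[b]$ there is $c_0\in\cC(\ga)$ at which both scalars are units. We
claim that $t$ is balanced as soon as $\om_t(c_0)\equiv\om'_t(c_0)$. Indeed, for
$c\in\cC(\ga)$ we have $cc_0^{n-1}\in\cC(1)$, so
$\om_t(c)\om_t(c_0)^{n-1}\equiv\om'_t(c)\om'_t(c_0)^{n-1}$, and we can cancel. Hence
any triple over $\ga$ becomes balanced after multiplying $P'$ by a root of unity,
which is unique modulo $\UU_\ell$. The claim also shows that $\La_0$ is closed under
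products and contains $t_m$ (take $c_0=m^{-1}\iota_m$). It is normal by transport
of structure.
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $\Z(X)$ is an $\ell'$-group, that $\Ga/\Ga[b]$ is cyclic, and that
$\Ga/\iota(M)$ has cyclic Sylow $\ell$-subgroups. Then $(\chi,w)$ has a link
over~$\Ga$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:balanced}(b), $\hGa/\La_0$ is a central extension of the cyclic
group $\Ga/\Ga[b]$ by the divisible group $k^\ti$. So it splits; let $\La_1/\La_0$
be a complement. By Lemma~\ref{lem:balanced}(a), all of $\La_1$ is balanced.

Let $\widehat M\unlhd\hGa$ be generated by the $t_m$ and the $(1,\ze,\ze)$. As
$\bl(\vhi)^X=b$, the characters $\chi$ and $\vhi$ lie over the same character of the
$\ell'$-group $\Z(X)$. Thus $\widehat M\cap(\UU\ti\UU)$ is the diagonal, and
$\La_1/\widehat M$ is a central extension of $\Ga/\iota(M)$ by $\UU_\ell$. It splits
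over a cyclic Sylow $\ell$-subgroup, hence it splits. The preimage of a complement
is a link.
\end{proof}

\subsection{Products and overgroups}\label{subsec:up}

\begin{lem}\label{lem:product}
In each of the following situations $(\chi,w)$ has a link over $\Ga$.
\begin{enumerate}[\rm(a)]
\item We have $X=X_0\ti\dots\ti X_h$, $\chi=\prod\chi_i$ and $w=\prod w_i$ with
 $w_0=(1,\chi_0)$, and $\Ga$ stabilizes $X_0$ and permutes the other factors. For
 $i\ge1$ the subgroup of $w_i$ is non-trivial, and $(\chi_i,w_i)$ has a link $\La_i$
 over the group $\Ga_i$ induced on $X_i$ by its stabilizer in $\Ga$.
\item There is a $\Ga$-stable central $\ell$-subgroup $Z\le\ker\chi$ such that the
 image of $(\chi,w)$ in $X/Z$ has a link over the image of $\Ga$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use elements of $\Ga$ to identify the $(X_i,\chi_i,w_i)$ in each orbit, and
choose the same representations and links for identified factors. Each $\ga\in\Ga$
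is then $(\ga_0,\dots,\ga_h)\pi$, where $\ga_i\in\Ga_i$ for $i\ge1$ and $\pi$ permutes
identical factors. Let $\La$ consist of the triples
$(\ga,(\bigotimes P_i)\pi,(\bigotimes P_i')\pi)\in\hGa$ with $P_0=P_0'$ and
$(\ga_i,P_i,P_i')\in\La_i$ for $i\ge1$. This is a subgroup with the required image
and kernel, and it contains the $t_m$. If $\pi=1$, the $X$-orbits on $X\ga$ are
products of orbits for the factors, so the triple is balanced. If $\pi\ne1$, no
element of $X\ga$ centralizes $R$, so the triple is balanced by
Lemmas~\ref{lem:fix} and~\ref{lem:balanced}(a).

(b) Take all triples whose image lies in the given link. Since $Z\le M$, the
scalars $\om_t(c)$ and $\om_t'(c)$ are unchanged on passing to $X/Z$.
\end{proof}

\begin{prop}\label{prop:up}
Let $X\le N$ be normal subgroups of a finite group $A$, and put $N'=\N_N(R)$.
Suppose that $A_\chi=XA_w$ and that $(\chi,w)$ has a link $\La$ over $\iota(A_w)$.
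Then there is an $A_w$-equivariant bijection $\rdz(N\mid\chi)\to\rdz(N'\mid\vhi)$,
$\eta\mapsto\eta'$, such that
\[(A_\eta,N,\eta)\geqslant_b(A_{R,\eta'},N',\eta').\]
\end{prop}

\begin{proof}
Extend $\cX$ to a projective representation $\cP$ of $A_\chi$ associated with $\chi$,
with determinants in $\UU$. For $a\in A_w$ define $\cP'(a)$ by
$(\iota_a,\cP(a),\cP'(a))\in\La$. Then $\cP'$ is associated with $\vhi$, has the same
factor set as $\cP$, and takes the same scalar values on $\C_A(X)$.

Let $X\le J\le A$. Each irreducible projective representation $\cQ$ of
$J_\chi/X\cong J_w/M$ with the inverse factor set gives characters $\psi_0$ of $J_\chi$
and $\psi_0'$ of $J_w$. By Clifford theory, inducing them defines a bijection
\[\Irr(J\mid\chi)\to\Irr(\N_J(R)\mid\vhi),\qquad\psi\mapsto\psi'.\]
It preserves relative defect zero, which on both sides means that the degree of
$\cQ$ has $\ell$-part $|J_w:M|_\ell$. Write a class sum of $J_\chi$ as $\sum_au_aa$,
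with $a$ in a transversal for $J_w/M$. Then $c_a=u_a\iota_a$ lies in $\cC(\iota_a)$.
With $t(a)=(\iota_a,\cP(a),\cP'(a))$, the class sum acts in $\psi_0$ as the scalar
$\sum_a\om_{t(a)}(c_a)\cQ(a)$, and its part in $J_w$ acts in $\psi_0'$ as
$\sum_a\om'_{t(a)}(c_a)\cQ(a)$. These are congruent, since $\cQ$ can be realized over
$\cO$. So $\bl(\psi_0')^{J_\chi}=\bl(\psi_0)$. Irreducible induction of characters is
compatible with block induction, and block induction is transitive, so
\begin{equation}\label{eq:blocks}
 \bl(\psi')^J=\bl(\psi).
\end{equation}

The group $\Delta=\{(a,a')\in A_\chi\ti A_w\mid aX=a'X\}$ has a module $V$ afforded by
$\cP(a)\otimes{}^t\cP'(a')^{-1}$, which extends $\chi\ti\overline\vhi$. Put
$\Delta_J=\Delta\cap(J\ti J)$. By Frobenius reciprocity, inducing $V$ from $\Delta_J$ to
$J_\chi\ti J_w$ gives $\sum_{\cQ}\psi_0\ti\overline{\psi_0'}$. Hence
\begin{equation}\label{eq:bimodule}
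 \Ind_{\Delta_J}^{J\ti\N_J(R)}V\quad\text{affords}\quad
 \sum_{\psi\in\Irr(J\mid\chi)}\psi\ti\overline{\psi'}.
\end{equation}
Let $\widetilde V$ be the module induced from $V$ to $(N\ti N')\Delta$. Its restriction
to $N\ti N'$ is given by \eqref{eq:bimodule} for $J=N$. Therefore $\eta\mapsto\eta'$ is
$A_w$-equivariant, and by the Frattini argument $A_\eta=NA_{w,\eta}$ and
$A_{R,\eta'}=N'A_{w,\eta}$. The $\eta\ti\overline{\eta'}$-component $V_\eta$ of
$\widetilde V$ thus extends $\eta\ti\overline{\eta'}$ to
$\{(a,a')\in A_\eta\ti A_{R,\eta'}\mid aN=a'N\}$. By Schur's lemma it is afforded by
$\cP_1(a)\otimes{}^t\cP_1'(a')^{-1}$, for projective representations associated with
$\eta$ and $\eta'$ whose factor sets agree.

We check the other conditions for $(\cP_1,\cP_1')$. A defect group of $\bl(\eta')$
contains $R$, so its centralizer in $A_\eta$ lies in $\N_{A_\eta}(R)=A_{R,\eta'}$. If
$z\in\C_A(N)$, then $(z,z)$ acts trivially on $V$ and commutes with $N\ti N'$, so it
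acts trivially on $\widetilde V$. This gives (2). Finally let $N\le J\le A_\eta$. By
\eqref{eq:bimodule} applied to $V_\eta$, the pairs of characters matched by
$(\cP_1,\cP_1')$ are read off from the module induced from $V_\eta$ to $J\ti\N_J(R)$.
By transitivity of induction, this is a summand of the module in
\eqref{eq:bimodule}. So they are among the pairs $(\psi,\psi')$, and
\eqref{eq:blocks} gives (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalized cuspidal characters and cuspidal weights}\label{sec:cusp}

Let $\bH$ be a connected reductive group in characteristic $p\neq\ell$, with a
Frobenius endomorphism $F$ over $\FF_q$ and dual group $\bH^*$. We write $H=\bH^F$,
and similarly for other groups. Put $\cZ(\bH)=\Z(\bH)/\Z^\circ(\bH)$; its group of
$F$-coinvariants $\cZ(\bH)_F$ has the same order as $\cZ(\bH)^F$. We refer to
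\cite{CE04,DM91,GM20} for Deligne--Lusztig theory.

\subsection{Definitions}
Let $e$ be the order of $q$ modulo $\ell$ and $E=\{e\ell^i\mid i\ge0\}$. An
\emph{$E$-torus} is an $F$-stable torus whose order polynomial is a product of
cyclotomic polynomials $\phi_d$ with $d\in E$. An $F$-stable torus $\bS$ contains a
non-trivial $E$-torus exactly when $\ell$ divides $|S|$. Its Sylow $e$-torus is
denoted by $\bS_{\phi_e}$. The centralizers of $E$-tori are the \emph{$E$-split} Levi
subgroups. A character is \emph{$E$-cuspidal} if all its Lusztig restrictions to
proper $E$-split Levi subgroups vanish.

\begin{defn}\label{def:cusp}
\begin{enumerate}[\rm(a)]
\item Let $\chi\in\cE(H,s)$ correspond under Jordan decomposition to the orbit of the
 unipotent character $\psi$ of $C$, where $\bC=\C^\circ_{\bH^*}(s)$. Then $\chi$ is
 \emph{$e$-Jordan-generalized-cuspidal} ($e$-JGC) if $\psi$ occurs in
 $\R_\bM^\bC(\xi)$, for some $E$-split Levi subgroup $\bM$ of $\bC$ with
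 $\Z^\circ(\bM)_{\phi_e}\le\Z(\bH^*)$ and some $E$-cuspidal $\xi\in\Irr(M)$. Let
 $\cG(\bH)$ be the set of $e$-JGC characters for which $s$ is an $\ell'$-element.
\item A weight $(R,\vhi)$ of a subgroup of $H$ is \emph{cuspidal} if
 $\Z^\circ(\C^\circ_\bH(\Z(R)))_{\phi_e}\le\Z(\bH)$. Let $\cA(\bH)$ be the set of classes
 of cuspidal weights of $H$.
\end{enumerate}
\end{defn}

Part (a) is the definition of \cite[\S3.3]{FMZ}, with its two conditions on centers
merged. Both notions are compatible with direct products. We quote two facts.
\begin{enumerate}
\item[(L1)] Suppose that $[\bH,\bH]$ is simply connected and $\ell$ is good. Then a
 Levi subgroup $\bM$ has the same two properties, and $\cZ(\bM)$ is a quotient of
 $\cZ(\bH)$. The centralizer in $\bH$ of an abelian $\ell$-subgroup is a Levi
 subgroup. (For one element this is \cite[Prop.~2.1]{GH91} with Steinberg's
 connectedness theorem; the general case follows by induction.)
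\item[(L2)] Suppose that $\ell$ is good, that $\ell\nmid|\Z(\bH_{\mathrm{sc}})^F|$, and
 that $\ell>3$ if there is a component of type $^3\ty D_4$. Then every proper
 $E$-split Levi subgroup lies in a proper $e$-split Levi subgroup
 \cite[Thm.~22.2]{CE04}.
\end{enumerate}

\subsection{Changing the center}
Assume that $\ell\nmid|\cZ(\bH)_F|$, and put $\bK=[\bH,\bH]$. Let $H^+/K$ be the Sylow
$\ell$-subgroup of the abelian group $H/K$, and set
\[H^\flat=H^+/\Z(H)_\ell.\]
The characters in $\cG(\bH)$ are trivial on $\Z(H)_\ell$. Let
$\cG^\flat(\bH)\subseteq\Irr(H^\flat)$ be the set of constituents of their restrictions
to $H^+$. Let $\cA^\flat(\bH)$ be the set of classes of cuspidal weights of $H^+$,
which we also view as classes of weights of $H^\flat$ by (W2).

\begin{lem}\label{lem:flat}
\begin{enumerate}[\rm(a)]
\item Every irreducible character of $H$ lying over an element of $\cG^\flat(\bH)$ is
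 in $\cG(\bH)$.
\item The group $H^\flat$, the map $K\to H^\flat$ and the sets $\cG^\flat(\bH)$ and
 $\cA^\flat(\bH)$ depend, up to isomorphism, only on $(\bK,F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bH\le\tbH$ be a regular embedding. The kernel of $\tbH^*\to\bH^*$ is a central
torus. So every semisimple $\ell'$-element $s\in H^*$ lifts to an $\ell'$-element
$\tilde s\in\tH^*$, and $\C^\circ_{\bH^*}(s)$ is a central quotient of
$\C_{\tbH^*}(\tilde s)$. This identifies their unipotent characters, compatibly with
Lusztig induction. By the construction of Jordan decomposition in \cite{Lu88},
$\cE(H,s)$ consists of the constituents of restrictions from $\cE(\tH,\tilde s)$, and a
character and its constituents have the same unipotent correspondent up to
conjugacy. Hence $\cG(\bH)$ consists of the constituents of restrictions from
$\cG(\tbH)$.

The same argument for $\bK\le\tbH$ shows that the $e$-JGC property can be read off on
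$K$. Multiplication by $\Lin(H/H^+)$ changes $s$ by a central $\ell'$-element and does
not change restrictions to $K$. So it preserves $\cG(\bH)$, and (a) follows since
$H/H^+$ is abelian.

The index of $H\Z(\tH)$ in $\tH$ is $|\cZ(\bH)_F|$, by \cite[Rem.~1.7.6]{GM20}. Hence
$\tH^+=H^+\Z(\tH)_\ell$ and $\tH^\flat=H^\flat$. We have just seen that
$\cG^\flat(\tbH)=\cG^\flat(\bH)$. Weight subgroups correspond by $R\mapsto R\Z(\tH)_\ell$,
which does not change $\C_\bK(\Z(R))$, so $\cA^\flat(\tbH)=\cA^\flat(\bH)$. Finally, any two
regular embeddings of $\bK$ lie in a common one, by Asai's lemma
\cite[Lemma~7.1]{Lu88}. This proves (b).
\end{proof}

\begin{rmk}
One cannot recognize the $\ell'$-series of $H$ by restriction to $K$ and $\Z(H)_\ell$
alone, as a formula in the proof of \cite[Thm.~6.3]{FMZ} would have it. If
$H=\GL_\ell(q)$ with $\ell\mid q-1$, a linear character of order $\ell$ is trivial on both
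subgroups but lies in no $\ell'$-series. This is why we compare groups inside a common
overgroup.
\end{rmk}

\subsection{Groups with center of order prime to $\ell$}

\begin{lem}\label{lem:dz}
Let $\bH$ be semisimple, simply connected and as in {\rm(L2)}. Then $\cG(\bH)=\dz(H)$,
and the cuspidal weights of $H$ are the pairs $(1,\chi)$ with $\chi\in\dz(H)$.
\end{lem}

\begin{proof}
Let $\bM$ be an $F$-stable connected reductive subgroup of maximal rank in $\bH$ or
in $\bH^*$. We claim that
\begin{equation}\label{eq:centre}
 \Z^\circ(\bM)_{\phi_e}=1\implies\ell\nmid|\Z^\circ(\bM)^F|.
\end{equation}
Otherwise $\bM$ centralizes a non-trivial $E$-torus. By (L2), which applies to $\bH^*$
too, it centralizes a non-trivial $e$-torus, and this lies in $\Z^\circ(\bM)$.

Let $(R,\vhi)$ be a cuspidal weight and $\bM=\C_\bH(\Z(R))$. By (L1) we have
$\ell\nmid|\cZ(\bM)^F|$, so $\Z(R)\le\Z^\circ(\bM)^F$. Now \eqref{eq:centre} gives $R=1$.
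The converse is clear.

Every block meets some series $\cE(H,s)$ with $s$ an $\ell'$-element
\cite[Thm.~9.12]{CE04}. So it remains to consider $\chi$ in such a series, with $\bC$
and $\psi$ as in Definition~\ref{def:cusp}. The component group of $\C_{\bH^*}(s)$ is an
$\ell'$-group. By the degree formula, $\chi$ has defect zero if and only if $\psi$ does.

Suppose that $\chi$ is $e$-JGC, and take $(\bM,\xi)$ as in the definition. By
\eqref{eq:centre}, $\Z^\circ(\bM)$ contains no non-trivial $E$-torus. So $\bM=\bC$, and
$\psi=\xi$ is $E$-cuspidal. Let $1\ne x\in C$ be an $\ell$-element. An $F$-stable maximal
torus $\bS$ containing $x$ contains a non-central $E$-torus, so it lies in a proper
$E$-split Levi subgroup, and ${}^*\R_\bS^\bC(\psi)=0$. But $\psi(x)$ is a linear
combination of the values ${}^*\R_\bS^\bC(\psi)(x)$ for these tori
\cite[Prop.~12.20]{DM91}. Thus $\psi$ vanishes on all non-trivial $\ell$-elements and has
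defect zero.

Conversely, let $\psi$ have defect zero. Then $\ell\nmid|\Z(C)|$, so
$\Z^\circ(\bC)_{\phi_e}=1$. If $\bM<\bC$ is $E$-split, then $\Z(\bM)^F$ contains an
$\ell$-element $z\ne1$. The class function ${}^*\R_\bM^\bC(\psi)$ is a combination of
unipotent characters, so it is invariant under translation by $z$. Like $\psi$, it
vanishes on $\ell$-singular elements, by the character formula
\cite[Prop.~12.2]{DM91}. Hence it is zero. So $\psi$ is $E$-cuspidal and $\chi$ is
$e$-JGC.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear and unitary groups}\label{sec:A}

Here $\bH$ is a product of $r$ copies of $\GL_n$ permuted cyclically by $F$. Thus
$H=\GL_n(Q)$ with $Q=\epsilon q^r$ and $\epsilon=\pm1$, where $\GL_n(-q^r)$ means
$\GU_n(q^r)$ for the identity form. We assume that $\ell$ divides both $n$ and $Q-1$, and
we identify $\bH^*$ with $\bH$. Let $\cD$ be the abelian group of automorphisms of $H$
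generated by the entrywise $p$-th power and the inverse transpose. Put
\[A=H\rtimes\cD,\qquad Y=H^+,\qquad X=H^\flat,\qquad\Xi=\Lin(H/Y).\]
Then $A/Y$ has cyclic Sylow $\ell$-subgroups. As $\SL_n(Q)$ is absolutely irreducible
and generated by $p$-elements, only scalars centralize it modulo scalars. So the
centralizer of its image in $X$ is $\Z(X)$, and this is an $\ell'$-group.

For a block $b$ of $X$ or of $Y$, let $\cG(b)$ and $\cA(b)$ be the parts of
$\cG^\flat(\bH)$ and $\cA^\flat(\bH)$ belonging to $b$. For a block $B$ of $H$ define
$\cG(B)\subseteq\cG(\bH)$ and $\cA(B)\subseteq\cA(\bH)$ likewise. The goal of the section is
the following result.

\begin{thm}\label{thm:A}
The group $A$ stabilizes $\cG^\flat(\bH)$ and $\cA^\flat(\bH)$. Let $b$ be a block of $X$.
\begin{enumerate}[\rm(a)]
\item We have $|\cG(b)|=|\cA(b)|$, and $A_b$ acts trivially on both sets.
\item Let $\chi\in\cG(b)$, and let $w=(R,\vhi)$ be a weight of $X$ whose class is in
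 $\cA(b)$. Then $R\neq1$, and $(\chi,w)$ has a link over the group of automorphisms
 induced by $A_w$.
\end{enumerate}
\end{thm}

\subsection{Characters}
For each semisimple $\ell'$-element $s\in H$, the set $\cE_\ell(H,s)$ is a single block
$B_s$, and the Sylow $\ell$-subgroups of $\C_H(s)$ are defect groups of it \cite{FS82}.
Call $s$ \emph{special} if $\C_H(s)\cong\GL_m(Q^d)$, where $n=md$ and $m$ is a power of
$\ell$.

An $F$-stable Levi subgroup $\bM$ has $M\cong\prod_j\GL_{m_j}(Q^{d_j})$, and the order
polynomial of $\Z(\bM)$ is $\pm\prod_j((\epsilon x^r)^{d_j}-1)$. As $\ell\mid Q-1$, each
factor is divisible by $\phi_e$ exactly once. Hence $\Z(\bM)_{\phi_e}\le\Z(\bH)$ if and only
if there is just one factor. We then call $\bM$ \emph{primary}.

\begin{lem}\label{lem:chars}
The group $\Xi\rtimes\cD$ stabilizes $\cG(\bH)$. The set $\cG(B_s)$ is empty unless $s$ is
special. In that case it has $m$ elements, each fixed by the stabilizer of $B_s$ in
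$\Xi\rtimes\cD$.
\end{lem}

\begin{proof}
Take $\bC$ and $(\bM,\xi)$ as in Definition~\ref{def:cusp}. Then $\bM$ and $\bC$ are primary,
say $M=\GL_{m'}(Q^{d'})$ and $C=\GL_m(Q^d)$. Every unipotent character of $M$ occurs in the
Deligne--Lusztig character induced from the trivial character of the torus
$\GL_1(Q^{d'})^{m'}$. If $m'>1$, this torus lies in a proper $e$-split Levi subgroup of $\bM$,
which is impossible as $\xi$ is $E$-cuspidal. So $\bM$ is a Coxeter torus $\bS$, with
$|S|=|Q^n-1|$, and $\xi=1$.

The $F$-stable Levi subgroups of $\bC$ containing $\bS$ are the $\GL_{m/j}(Q^{dj})$ with
$j\mid m$. Such a subgroup centralizes the maximal $E$-torus of $\bS$ if and only if
$|Q^{dj}-1|_\ell=|Q^{dm}-1|_\ell$, that is, $j_\ell=m_\ell$. So $\bS$ is $E$-split in $\bC$
exactly when $s$ is special. By the Murnaghan--Nakayama rule, $\R_\bS^\bC(1)$ has $m$
constituents, labeled by the hooks $(m-j,1^j)$ with $0\le j<m$.

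Thus $\cG(\bH)$ consists of the constituents of those $\R_\bS^\bH(\theta)$, with $\theta$ of
$\ell'$-order, whose number of constituents is a power of $\ell$. This set is stable under
$\Xi\rtimes\cD$. The hook characters in $\cE(H,s)$ have degrees with the pairwise distinct
$p$-parts $|Q|^{dj(j+1)/2}$, so the stabilizer of $B_s$ fixes each of them.
\end{proof}

\subsection{Weights}
Suppose that $n=n_0\ell^j$. Embed $H_0=\GL_{n_0}(Q)$ diagonally in $H$, with $\ell^j$ equal
blocks, and put $A_0=H_0\rtimes\cD$. Let $\Sigma\cong\mathfrak S_{\ell^j}$ consist of the
matrices $\sgn(\pi)\pi$, where $\pi$ permutes the blocks. Since $\ell^j$ is odd,
\begin{equation}\label{eq:sigma}
 \Sigma\le\SL_n(Q)\qquad\text{and}\qquad[\Sigma,A_0]=1.
\end{equation}
For a composition $\bc=(c_1,\dots,c_u)$ of $j$, let $W_\bc\le\Sigma$ be the iterated wreath
product of the regular elementary abelian groups of orders $\ell^{c_1},\dots,\ell^{c_u}$. A
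\emph{basic subgroup} of $H$ is a conjugate of a group $R=R_0\wr W_\bc$. Here $R_0\le H_0$ is
the central product of a cyclic group of order $|Q^{\ell^\alpha}-1|_\ell$ with an
extraspecial group of order $\ell^{1+2\beta}$ and exponent $\ell$ (omitted if $\beta=0$), and
$\C_{H_0}(\Z(R_0))\cong\GL_{n_0/\ell^\alpha}(Q^{\ell^\alpha})$. These conditions determine $R_0$
up to $H_0$-conjugacy, so $\cD$ fixes its class.

\begin{thm}[{Alperin--Fong \cite[\S4]{AF90}, An \cite[\S\S2, 4]{An94}}]\label{thm:AF}
\leavevmode
\begin{enumerate}[\rm(a)]
\item The subgroup of any weight of $H$ is conjugate to a direct product of basic
 subgroups of the factors of a block diagonal subgroup $\prod\GL_{n_i}(Q)$ with
 $\sum n_i=n$.
\item For a basic weight subgroup $R=R_0\wr W_\bc$ we have $\Z(R)=\Z(R_0)$,
 $\C_H(R)=\C_{H_0}(R_0)$ and
 \[\N_H(R)/R=\N_{H_0}(R_0)/R_0\ti\N_\Sigma(W_\bc)/W_\bc.\]
 The second factor is isomorphic to $\prod_i\GL_{c_i}(\ell)$.
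\item The block $B_s$ has weights with basic subgroup only if $s$ is special, say
 $\C_H(s)\cong\GL_{\ell^\delta}(Q^d)$. Their classes are then represented, without
 repetition, by the pairs $(R,\vhi_R\ti\psi)$. Here $R$ runs over the classes of basic
 subgroups with $\ell^\alpha=d_\ell$, $n_0=d\ell^\beta$ and $\beta+j=\delta$, the character
 $\vhi_R$ depends only on $R$ and $s$, and $\psi$ runs over $\dz(\prod_i\GL_{c_i}(\ell))$.
\end{enumerate}
\end{thm}

These sources use permutation matrices without signs. Inserting the signs multiplies all
$\psi$ by one linear character and does not affect the statement.

\begin{lem}\label{lem:weights}
Lemma~\ref{lem:chars} also holds with $\cA$ in place of $\cG$. The subgroup of a cuspidal
weight is not central in $H$.
\end{lem}

\begin{proof}
In Theorem~\ref{thm:AF}(a), $\C_\bH(\Z(R))$ is primary exactly when there is a single basic
factor. So the cuspidal weights are those in (c), and they are permuted by $\Xi\rtimes\cD$.
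Their subgroups are non-central, since $\ell$ divides $n=d\ell^\delta$. The group
$\GL_c(\ell)$ has $\ell-1$ characters of defect zero, the twists of its Steinberg character.
Summing $(\ell-1)^u$ over the compositions of $j\geq1$ gives $(\ell-1)\ell^{j-1}$. Hence
\[|\cA(B_s)|=1+\sum_{j=1}^\delta(\ell-1)\ell^{j-1}=\ell^\delta=m.\]

Let $\nu\sigma\in\Xi\rtimes\cD$ stabilize $B_s$. Some $a\in H_0\sigma$ normalizes $R_0$, and
then it normalizes $R$ by \eqref{eq:sigma}. So $\nu\sigma$ sends the class of
$(R,\vhi_R\ti\psi)$ to that of a $B_s$-weight $(R,\vhi_R\ti\psi_1)$. Both $\nu$ and $a$ are
trivial on $\Sigma$, by \eqref{eq:sigma} again, so $\psi_1=\psi$.
\end{proof}

\subsection{Automorphisms}
The next result is the heart of the proof.

\begin{prop}\label{prop:cyclic}
Let $s$ be special and let $b$ be a block of $Y$ covered by $B_s$. Let $A[b]$ be the group
of elements of $A_b$ that induce $b$-inner automorphisms of $Y$. Then $A_b/A[b]$ is cyclic
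and $H_b\le A[b]$.
\end{prop}

\begin{proof}
A Sylow $\ell$-subgroup of $\C_H(s)\cong\GL_m(Q^d)$ is conjugate to the basic subgroup
$D=D_0\wr W_\bc$ with $n_0=d$, $\ell^\alpha=d_\ell$, $\beta=0$ and $\bc=(1,\dots,1)$. In
particular $D_0$ is cyclic. As $\ell\nmid|H:Y|$, after replacing $b$ by an $H$-conjugate we
have a maximal $b$-Brauer pair $(D,f)$. Put $C=\C_Y(D)$ and $U=D\N_\Sigma(W_\bc)\le Y$. By
Theorem~\ref{thm:AF}(b) and \eqref{eq:sigma}, the group $U$ centralizes $C$, and
\[\N_A(D)=U\N_{A_0}(D_0).\]
An element of $\N_{H_0}(D_0)$ permutes the eigenvalues of a generator of $D_0$, so it acts as
$x\mapsto x^{Q^i}$ for some $i$. Since $Q\equiv1\pmod\ell$, the group $\N_{H_0}(D_0)$ induces
an $\ell$-group of automorphisms of $D_0$. Hence $CU$ has $\ell$-power index in $\N_Y(D)$. It
lies in $\N_Y(D,f)$, in which $DC$ has $\ell'$-index. Therefore $\N_Y(D,f)=CU$.

Let $T$ be the stabilizer of $f$ in $\N_{A_0}(D_0)$. The Frattini argument gives $A_b=YT$. By
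\eqref{eq:sigma} the elements of $\C_T(D_0)$ centralize $U$, so they lie in $A[b]$ by
Lemma~\ref{lem:dade}. Thus $A_b/A[b]$ is a quotient of $T/\C_T(D_0)\le\Aut(D_0)$, which is
cyclic because $\ell$ is odd. The image of $H_b=Y(T\cap H_0)$ in $A_b/A[b]$ is an
$\ell$-group. It is also a quotient of the $\ell'$-group $H_b/Y$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The first assertion follows from Lemmas~\ref{lem:chars} and~\ref{lem:weights}. View $b$ as a
block of $Y$, and let $B=B_s$ cover it. Let $\cS$ stand for $\cG$ or $\cA$. The group $H/Y$ is
abelian of $\ell'$-order. So, by Clifford theory and (W1), each element of $\cS(\bH)$ covers a
single $H$-orbit in $\cS^\flat(\bH)$, and each element of $\cS^\flat(\bH)$ is covered by a
single $\Xi$-orbit in $\cS(\bH)$. The blocks covering $b$ also form a single $\Xi$-orbit.
Hence every element of $\cS(b)$ is covered by an element of $\cS(B)$, and we may assume that
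$s$ is special.

The elements of $\cS(b)$ covered by a given $x\in\cS(B)$ form an $H_b$-orbit. This orbit is a
single point, by Proposition~\ref{prop:cyclic} and Lemma~\ref{lem:fix}. So we have a
surjection $\cS(B)\to\cS(b)$. It is injective because $\Xi_B$ acts trivially on $\cS(B)$.
Thus $|\cG(b)|=m=|\cA(b)|$. If $a\in A_b$, then $B^a=\nu B$ for some $\nu\in\Xi$. By
Lemmas~\ref{lem:chars} and~\ref{lem:weights}, $x^a=\nu x$ for all $x\in\cS(B)$. As $x$ and
$\nu x$ cover the same elements, $a$ acts trivially on $\cS(b)$. This proves (a).

In (b), we have $R\ne1$ by Lemma~\ref{lem:weights}, and $A_w\le A_b$ fixes $\chi$ by (a). An
automorphism that is inner on $\cO Yb$ is inner on its image in $\cO X$. So the group $\Ga$
induced by $A_w$ on $X$ has $\Ga/\Ga[b]$ cyclic, by Proposition~\ref{prop:cyclic}. Moreover
$\Ga/\iota(\N_X(R))$ is a section of $A/Y$, and $\Z(X)$ is an $\ell'$-group. Now
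Proposition~\ref{prop:criterion} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic weights and weights}\label{sec:main}

\begin{condition}\label{cond}
The group $\bG$ is simple of simply connected type, $F$ is a Frobenius endomorphism over
$\FF_q$, and $G=\bG^F$. The prime $\ell$ is odd, good for $\bG$ and prime to $q|\Z(\bG)^F|$,
with $\ell>3$ if $G={}^3\ty D_4(q)$. The order of $q$ modulo $\ell$ is~$e$.
\end{condition}

As in \cite[\S6]{FMZ}, let $\bG\le\widetilde\bG$ be the standard regular embedding, let $\cB$ be
the group of field and graph automorphisms, and put $A=\widetilde\bG^F\rtimes\cB$. We only use
that $G\unlhd A$ and that $A$ acts on $G$, and on the $F$-stable subgroups of $\bG$, through
bijective endomorphisms of $\bG$ commuting with $F$.

Let $\bT$ be an $e$-torus such that $\bL=\C_\bG(\bT)$ satisfies $\Z^\circ(\bL)_{\phi_e}=\bT$; we
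call such $\bT$ \emph{closed}. A \emph{generic weight} \cite[\S3.4]{FMZ} is a pair $(\bT,\eta)$,
with $\bT$ closed and $\eta\in\rdz(\N_G(\bT)\mid\la)$ for some $\la\in\cG(\bL)$. It belongs to a
block $B$ if $\R_\bL^\bG(\la)$ has a constituent in $B$. Let $\cW(B)$ be the set of $G$-classes
of generic weights of $B$. For an $\ell$-subgroup $R$ of $G$ put
\[\bT(R)=\Z^\circ(\C^\circ_\bG(\Z(R)))_{\phi_e}.\]

\begin{thm}[{Feng--Malle--Zhang \cite[Thm.~6.2]{FMZ}}]\label{thm:main}
Assume Condition~\ref{cond}. For every $\ell$-block $B$ of $G$ there is an $A_B$-equivariant
bijection $\Omega\colon\cW(B)\to\Alp(B)$ with the following property. For each generic weight
$(\bT,\eta)$ of $B$, the image of its class contains a weight $(R,\vhi)$ such that
\begin{enumerate}[\rm(a)]
\item $\bT=\bT(R)$ and $\bl(\vhi)^{\N_G(\bT)}=\bl(\eta)$, and
\item $(A_{\bT,\eta},\N_G(\bT),\eta)\geqslant_b(A_{R,\vhi},\N_G(R),\vhi)$.
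\end{enumerate}
\end{thm}

\subsection{Levi subgroups}
Fix a closed $e$-torus $\bT$, and put $\bL=\C_\bG(\bT)$ and $N=\N_G(\bT)$. By (L1) we have
$\ell\nmid|\cZ(\bL)_F|$, so $L^+$ and $L^\flat$ are defined. Under Condition~\ref{cond},
Cabanes and Enguehard proved the following; see \cite[Prop.~2.2]{CE94} and
\cite[Thm.~2.5]{CE99}.
\begin{enumerate}
\item[(L3)] We have $\bL=\C^\circ_\bG(\Z(L)_\ell)$ and $L=\C_G(\Z(L)_\ell)$. If $\la\in\Irr(L)$
 lies in an $\ell'$-series, then all constituents of $\R_\bL^\bG(\la)$ lie in $\bl(\la)^G$.
\end{enumerate}

\begin{lem}\label{lem:reduce}
\begin{enumerate}[\rm(a)]
\item The generic weights with torus $\bT$ are the $(\bT,\eta)$ with $\eta\in\rdz(N\mid\chi)$
 for some $\chi\in\cG^\flat(\bL)$. Each belongs to exactly one block, namely $\bl(\eta)^G$.
\item For every $\ell$-subgroup $R$ of $G$, the torus $\bT(R)$ is closed and stable under
 $\N_A(R)$. The weights $(R,\vhi)$ of $G$ with $\bT(R)=\bT$ are those with
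 $\vhi\in\rdz(\N_N(R)\mid\vhi_0)$ for some weight $(R,\vhi_0)$ of $L^+$ that is cuspidal
 in~$\bL$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (a) follows from Lemma~\ref{lem:flat}(a), as $\ell\nmid|L:L^+|$. Since $L$ is
the centralizer of a normal $\ell$-subgroup of $N$, the only block of $N$ covering $\bl(\la)$ is
$\bl(\la)^N$. So $\bl(\eta)^G=\bl(\la)^G$, and (L3) gives the second claim.

By (L1), $\bM=\C_\bG(\Z(R))$ is a Levi subgroup. It lies in $\C_\bG(\bT(R))$, whose center
therefore lies in $\Z(\bM)$. So $\bT(R)$ is closed, and it is clearly $\N_A(R)$-stable. If
$\bT(R)=\bT$, then $R\le M\le L$, so $R\le L^+$ and $\N_G(R)=\N_N(R)$; moreover
$\bM=\C_\bL(\Z(R))$, so $R$ satisfies the cuspidality condition in $\bL$. Conversely, if
$(R,\vhi_0)$ is a cuspidal weight of $L^+$, then $\Z(L)_\ell\le\Z(R)$. Hence
$\bM=\C_\bL(\Z(R))$ by (L3), and $\bT(R)=\bT$. Now apply (W1) to $L^+\unlhd N$.
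\end{proof}

\begin{prop}\label{prop:levi}
There is a block-preserving $A_\bT$-equivariant bijection $\cG^\flat(\bL)\to\cA^\flat(\bL)$. If a
character $\chi$ of $L^+$ corresponds to the class of the weight $w$, then $(\chi,w)$ has a link
over the group of automorphisms of $L^+$ induced by $A_{\bT,w}$.
\end{prop}

\begin{proof}
The group $\bK=[\bL,\bL]$ is simply connected. Write $\bK=\bK_0\ti\bK_1\ti\dots\ti\bK_h$, where
$\bK_1,\dots,\bK_h$ are those products of an $F$-orbit of simple components for which $\ell$
divides $|\Z(K_i)|$. If $\ell=3$, then $\bG$ is classical without triality, so $\bK_0$ has no
component of type $^3\ty D_4$. Thus Lemma~\ref{lem:dz} applies to $\bK_0$. As $\ell$ is odd and
good, each $\bK_i$ with $i\ge1$ is the derived subgroup of a group $\bH_i$ as in
Section~\ref{sec:A}; let $X_i$ and $A_i$ be the associated groups. Applying
Lemma~\ref{lem:flat}(b) to $\bL$ and $\bK_0\ti\prod\bH_i$, and then Lemma~\ref{lem:dz}, we get
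\[L^\flat=K_0\ti\prod_{i\ge1}X_i,\qquad
 \cS^\flat(\bL)=\dz(K_0)\ti\prod_{i\ge1}\cS^\flat(\bH_i)\quad\text{for }\cS\in\{\cG,\cA\},\]
where $\chi_0\in\dz(K_0)$ is identified with the weight $(1,\chi_0)$.

An element $a\in A_\bT$ stabilizes $K_0$ and permutes the other $K_i$. The resulting
isomorphisms between these special linear or unitary groups are products of diagonal, field
and graph automorphisms \cite[Thm.~2.5.1]{GLS98}. So on $K$ the element $a$ agrees with an
automorphism $a'$ of $K_0\ti\prod H_i$ that permutes identical factors $H_i$ and acts on them
through the $A_i$. We claim that $a$ and $a'$ agree on $L^\flat$. Let $\overline K$ be the image of
$K$ in $L^\flat$; its centralizer is the $\ell'$-group $\Z(L^\flat)$. If an automorphism $\ga$ is
trivial on $\overline K$, then $x\mapsto x^{-1}\ga(x)$ is a homomorphism from the $\ell$-group
$L^\flat/\overline K$ to $\Z(L^\flat)$. Hence $\ga=1$, and the claim follows.

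Thus $A_\bT$ permutes the pairs $(i,b)$, with $i\geq1$ and $b$ a block of $X_i$. By
Theorem~\ref{thm:A}(a), the stabilizer of $(i,b)$ acts trivially on the two sets $\cG(b)$ and
$\cA(b)$, which have the same size. Choose any bijection between them for one pair in each
orbit, and transport it by $A_\bT$. The product of these bijections with the identity on
$\dz(K_0)$ is equivariant and preserves blocks. Theorem~\ref{thm:A}(b) provides links for the
factors $X_i$. Parts (a) and (b) of Lemma~\ref{lem:product} then provide them for $L^\flat$ and
for $L^+$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
Consider the pairs $(\bT,\chi)$ with $\bT$ closed and $\chi\in\cG^\flat(\C_\bG(\bT))$. Choose the
bijection of Proposition~\ref{prop:levi} for one $\bT$ in each $A$-orbit, and transport it by
$A$. This matches the pairs $(\bT,\chi)$ equivariantly with the pairs $(\bT,\overline w)$, where
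$\overline w$ is the $L^+$-class of a cuspidal weight $w=(R,\vhi_0)$. In particular
$A_{\bT,\chi}=L^+A_{\bT,w}$.

For one pair $(\bT,\chi)$ in each $A$-orbit, apply Proposition~\ref{prop:up} to the normal
subgroups $L^+\le N$ of $A_\bT$. It gives an $A_{\bT,w}$-equivariant bijection
\[\rdz(N\mid\chi)\to\rdz(\N_G(R)\mid\vhi_0),\qquad\eta\mapsto\vhi.\]
Since $\N_A(R)\le A_\bT$, the block isomorphism provided there is the one in (b). Its condition
(3) for $J=N$ says that $\bl(\vhi)^N=\bl(\eta)$, which gives (a).

Transport these bijections by $A$. We obtain an $A$-equivariant bijection between the triples
$(\bT,\chi,\eta)$ and the $L^+$-classes of triples $(\bT,w,\vhi)$. By Clifford's theorem, $\eta$
determines $\chi$ up to $N$-conjugacy, and $(R,\vhi)$ determines $\vhi_0$ up to
$\N_G(R)$-conjugacy. So by Lemma~\ref{lem:reduce} the $G$-orbits on the two sides are the classes
of generic weights and the classes of weights of $G$. This defines an $A$-equivariant bijection
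$\Omega$ between them. Properties (a) and (b) hold throughout, being invariant under $A$.
Finally $\bl(\vhi)^G=\bl(\eta)^G$ by (a), so $\Omega$ maps $\cW(B)$ onto $\Alp(B)$ by
Lemma~\ref{lem:reduce}(a).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Al87} J.~L. Alperin, Weights for finite groups. \emph{Proc. Sympos. Pure Math.}
\textbf{47}, Part 1 (1987), 369--379.

\bibitem{AF90} J.~L. Alperin and P.~Fong, Weights for symmetric and general linear groups.
\emph{J. Algebra} \textbf{131} (1990), 2--22.

\bibitem{An94} J.~An, Weights for classical groups. \emph{Trans. Amer. Math. Soc.}
\textbf{342} (1994), 1--42.

\bibitem{BMO19} C.~Broto, J.~M. M\o ller and B.~Oliver, Automorphisms of fusion systems of
finite simple groups of Lie type. \emph{Mem. Amer. Math. Soc.} \textbf{262} (2019), no.~1267.

\bibitem{CE94} M.~Cabanes and M.~Enguehard, On unipotent blocks and their ordinary characters.
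\emph{Invent. Math.} \textbf{117} (1994), 149--164.

\bibitem{CE99} M.~Cabanes and M.~Enguehard, On blocks of finite reductive groups and twisted
induction. \emph{Adv. Math.} \textbf{145} (1999), 189--229.

\bibitem{CE04} M.~Cabanes and M.~Enguehard, \emph{Representation Theory of Finite Reductive
Groups}. Cambridge University Press, 2004.

\bibitem{CS17} M.~Cabanes and B.~Sp\"ath, Equivariant character correspondences and inductive
McKay condition for type $\ty A$. \emph{J. Reine Angew. Math.} \textbf{728} (2017), 153--194.

\bibitem{Da73} E.~C. Dade, Block extensions. \emph{Illinois J. Math.} \textbf{17} (1973),
198--272.

\bibitem{DM91} F.~Digne and J.~Michel, \emph{Representations of Finite Groups of Lie Type}.
Cambridge University Press, 1991.

\bibitem{Fe25} Z.~Feng, Character triples and weights. arXiv:2502.00774.

\bibitem{FLZ21} Z.~Feng, C.~Li and J.~Zhang, Equivariant correspondences and the inductive
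Alperin weight condition for type $\ty A$. \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021),
8365--8433.

\bibitem{FMZ} Z.~Feng, G.~Malle and J.~Zhang, Generic weights for finite reductive groups.
arXiv:2505.22064 (references are to the version of May 2025).

\bibitem{FS82} P.~Fong and B.~Srinivasan, The blocks of finite general linear and unitary
groups. \emph{Invent. Math.} \textbf{69} (1982), 109--153.

\bibitem{GH91} M.~Geck and G.~Hiss, Basic sets of Brauer characters of finite groups of Lie
type. \emph{J. Reine Angew. Math.} \textbf{418} (1991), 173--188.

\bibitem{GM20} M.~Geck and G.~Malle, \emph{The Character Theory of Finite Groups of Lie Type: A
Guided Tour}. Cambridge University Press, 2020.

\bibitem{GLS98} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite
Simple Groups, Number 3}. American Mathematical Society, 1998.

\bibitem{KS15} S.~Koshitani and B.~Sp\"ath, Clifford theory of characters in induced blocks.
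\emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 3687--3702.

\bibitem{KS16} S.~Koshitani and B.~Sp\"ath, The inductive Alperin--McKay and blockwise Alperin
weight conditions for blocks with cyclic defect groups and odd primes. \emph{J. Group Theory}
\textbf{19} (2016), 777--813; see also arXiv:1310.5512.

\bibitem{Lu88} G.~Lusztig, On the representations of reductive groups with disconnected centre.
\emph{Ast\'erisque} \textbf{168} (1988), 157--166.

\bibitem{MM21} A.~Marcus and V.-A. Minu\c t\u a, Character triples and equivalences over a group
graded $G$-algebra. \emph{J. Algebra} \textbf{565} (2021), 98--127.

\bibitem{Mu13} M.~Murai, On blocks of normal subgroups of finite groups. \emph{Osaka J. Math.}
\textbf{50} (2013), 1007--1020.

\bibitem{Na98} G.~Navarro, \emph{Characters and Blocks of Finite Groups}. Cambridge University
Press, 1998.

\bibitem{NS14} G.~Navarro and B.~Sp\"ath, On Brauer's height zero conjecture. \emph{J. Eur.
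Math. Soc.} \textbf{16} (2014), 695--747.

\bibitem{NT11} G.~Navarro and P.~H. Tiep, A reduction theorem for the Alperin weight conjecture.
\emph{Invent. Math.} \textbf{184} (2011), 529--565.

\bibitem{OAI} OpenAI, The blockwise Alperin weight conjecture. Preprint, September 2026,
\url{https://github.com/openai/math}.

\bibitem{Sp13} B.~Sp\"ath, A reduction theorem for the blockwise Alperin weight conjecture.
\emph{J. Group Theory} \textbf{16} (2013), 159--220.

\bibitem{Sp18} B.~Sp\"ath, Reduction theorems for some global-local conjectures. In: \emph{Local
Representation Theory and Simple Groups}, European Mathematical Society, 2018, 23--61.

\bibitem{Th95} J.~Th\'evenaz, \emph{$G$-Algebras and Modular Representation Theory}. Oxford
University Press, 1995.

\bibitem{Zh26} B.~Zhang, On the inductive blockwise Alperin weight condition for type $\ty B$ and
type $\ty C$. arXiv:2609.24774.

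\end{thebibliography}

\end{document}
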